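# Sharp thresholds for circulant embedding of Matérn covariances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Circulant embedding samples a stationary Gaussian random field exactly on a uniform grid, provided that the periodically extended covariance matrix has no negative eigenvalue. For the Matérn covariance with smoothness $\nu\ge1/2$, Graham, Kuo, Nuyens, Scheichl and Sloan gave a sufficient condition on the size of the extension. We find the size that is necessary and sufficient, for all $0<\nu\le\infty$ and in every dimension $d$. The threshold is explicit up to an additive error $O(h_0+\lambda/\sqrt\nu)$, where $h_0$ is the grid spacing, $\lambda$ is the correlation length, and the constant depends only on $d$. For fixed finite $\nu$ we give its expansion as $h_0\to0$ with error $o(1)$. We show that the earlier condition extends to all $\nu<1/2$ exactly when $d\le2$. We also show that the eigenvalue decay conjecture of the same authors fails, by a factor of exact order $|\log h_0|^\nu$, unless $d=1$ and $\nu\le1/2$.

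## 1 Introduction

Many computations in uncertainty quantification need repeated samples of a stationary Gaussian random field on a grid. Circulant embedding [4, 11] supplies exact samples by FFT, but it usually has to work on a domain larger than the physical one. The size of that domain determines both the cost of a sample and the number of random variables used.

We consider the grid of spacing $h_0=1/m_0$ on $[0,1]^d$ and the Matérn covariance
$$
\rho(\mathbf x)=\frac{2^{1-\nu}}{\Gamma(\nu)}\,r^\nu K_\nu(r),\qquad r=\frac{\sqrt{2\nu}\,|\mathbf x|}{\lambda}. \tag{1.1}
$$
The variance has no effect on definiteness and is set to one. The limit $\nu=\infty$ is the Gaussian covariance $\exp(-|\mathbf x|^2/(2\lambda^2))$.

Given an integer $m\ge m_0$, put $\ell=mh_0$ and extend $\rho$ periodically from $[-\ell,\ell]^d$. The grid values of the extension define a nested block circulant matrix $R^{\rm ext}$ of order $s=(2m)^d$. The standard algorithm [6, Algorithm 1] increases $m$, starting from $m_0$, until $R^{\rm ext}$ has no negative eigenvalue. We write $\ell_{\min}$ for the length it returns.

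Graham, Kuo, Nuyens, Scheichl and Sloan [6, Theorem 2.9] proved that, for $1/2\le\nu<\infty$, $\lambda\le1$ and $h_0/\lambda\le e^{-1}$, the matrix is positive definite if
$$
\ell/\lambda\ \ge\ C_1+C_2\,\nu^{1/2}\log\max\{\lambda/h_0,\nu^{1/2}\}. \tag{1.2}
$$
They left the range $\nu<1/2$ open, and their evidence for the sharpness of (1.2) was numerical.

Our main result, Theorem 2.3, gives matching upper and lower bounds in terms of an explicit length $\ell_*$. For $1/2\le\nu\le\infty$, all $\lambda>0$ and all $m_0\ge C$, it yields
$$
\big|\ell_{\min}-\max\{1,\ell_*\}\big|\ \le\ C\,(h_0+\lambda/\sqrt\nu), \tag{1.3}
$$
where $C$ depends only on $d$. For finite $\nu\ge1/2$, up to factors depending only on $d$,
$$
\frac{\ell_*}{\lambda}\ \asymp\ \frac{2\nu+d-2}{\sqrt\nu}\,\log\Big(1+\frac{\lambda}{\sqrt\nu\,h_0}\Big). \tag{1.4}
$$
So the logarithmic growth in $1/h_0$ in (1.2) is necessary, except for the exponential covariance in one dimension. The growth like $\nu^{1/2}\log\nu$ is not: the right-hand side of (1.4) is $O(\lambda/h_0)$ uniformly in $\nu\ge1/2$.

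The theorem also covers $\nu<1/2$, and Corollary 2.8 settles the question left open in [6]. For any fixed finite $\nu>1-d/2$, Theorem 2.9 gives
$$
\frac{\ell_{\min}}{\lambda}=\frac{2\nu+d-2}{\sqrt{2\nu}}\Big(\log\frac{\lambda}{h_0}+\frac12\log\log\frac{\lambda}{h_0}\Big)+c_{\nu,d}+o(1),\qquad h_0\to0,
$$
with an explicit constant $c_{\nu,d}$.

The closest later work is by Bachmayr, Graham, Nguyen and Scheichl [2]. Building on [1], they bound the domain size for all $\nu>0$ when the covariance is smoothly truncated before periodization, which produces a different matrix. For the matrix studied here they use (1.2), and prove the eigenvalue decay conjectured in [6] up to a factor $|\log h_0|^\nu$. We show that this factor cannot be removed. Pichot, Legrand, Kern and Tepakbong-Tematio [9] extend the termination theorem of [6] to rectangular boxes and estimate the required size by numerical fitting.

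Positive definiteness for $d=1$, $\nu\le1/2$ goes back to the convexity criterion of Dietrich and Newsam [4]. In the other direction, the Matérn function of geodesic distance is not positive definite on a circle when $\nu>1/2$; see Gneiting [5]. Da Costa, Mostajeran and Ortega [3] prove the Gaussian case by examining the highest grid frequency. For related work on powers of the distance on cylinders and flat tori, see [10, 12]. These results on geodesic distance do not locate the threshold on a finite grid.

As in [6], we compare each eigenvalue with the sum over the infinite lattice. There the omitted tail is bounded in absolute value, whereas we keep its oscillation. We use two classical tools for this: the representation of (1.1) as a mixture of Gaussians, and the first-passage identity for the heat kernel.

Section 2.1 represents the eigenvalues, and §2.2 proves the main theorem. Small $\nu$ is treated in §2.3 and fine grids in §2.4. Eigenvalue decay is the subject of §3, and §4 relates the results to the experiments of [6]. Three elementary lemmas are proved in the Appendix.

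## 2 Circulant embedding

In this section $h_0,\lambda>0$ and the integer $m\ge1$ are arbitrary, and $\ell=mh_0$.

**Notation 2.1.** We write $F\lesssim G$ if $F\le CG$ with $C$ depending only on $d$, and $F\asymp G$ if also $G\lesssim F$. Integrals without limits are over $(0,\infty)$.

### 2.1 The extended matrix

The eigenvalues of $R^{\rm ext}$ are [6, Proposition 2.1]
$$
\Lambda_{\mathbf k}=\sum_{\mathbf n\in\{-m,\dots,m-1\}^d}\rho(h_0\mathbf n)\,e^{-{\rm i}\mathbf n\cdot\boldsymbol\theta},\qquad \boldsymbol\theta=\frac{\pi\mathbf k}{m},\quad \mathbf k\in\{-m,\dots,m-1\}^d .
$$
They are even and $2m$-periodic in each $k_i$, so we may take $\mathbf k\in\{0,\dots,m\}^d$ and $\boldsymbol\theta\in[0,\pi]^d$. For $\nu<\infty$ put
$$
\alpha=\nu+\frac d2-1,\qquad \beta=\alpha+1,\qquad \delta=\frac{\sqrt{2\nu}\,h_0}{\lambda},\qquad L=m\delta,\qquad c_0=\frac{(4\pi)^{d/2}\delta^{2\nu}}{\Gamma(\nu)},
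$$
$$
w(t)=t^\alpha e^{-\delta^2t},\qquad p_t(y)=\frac{e^{-y^2/(4t)}}{\sqrt{4\pi t}},\qquad f(t)=\frac mt\,p_t(m).
$$
The function $f$ is a probability density. Define
$$
A_t(\theta)=\sum_{n\in\mathbb Z}p_t(n)\cos n\theta,\quad B_t(\theta)=\sum_{n\in\mathbb Z}p_t(m+|n|)\cos n\theta,\quad G_t(k)=\sum_{n=-m}^{m-1}p_t(n)e^{-{\rm i}\pi nk/m},
$$
and, for $S\subseteq\{1,\dots,d\}$,
$$
J_S=\int w(t)\prod_{i\in S}B_t(\theta_i)\prod_{i\notin S}A_t(\theta_i)\,dt .
$$

**Proposition 2.2.** *We have*
$$
A_t(\theta)=\sum_{r\in\mathbb Z}e^{-t(\theta+2\pi r)^2},\qquad B_t(\theta)=\int_0^tf(u)A_{t-u}(\theta)\,du, \tag{2.1}
$$
*and $G_t(k)=A_t(\pi k/m)-(-1)^kB_t(\pi k/m)$. Moreover,*
$$
\frac{\Lambda_{\mathbf k}}{c_0}=\int w(t)\prod_{i=1}^dG_t(k_i)\,dt=\sum_S\Big(\prod_{i\in S}(-1)^{k_i+1}\Big)J_S, \tag{2.2}
$$
*where every $J_S$ is positive and*
$$
J_\emptyset=\Gamma(\beta)\sum_{\mathbf r\in\mathbb Z^d}\big(\delta^2+|\boldsymbol\theta+2\pi\mathbf r|^2\big)^{-\beta}. \tag{2.3}
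$$

*Proof.* The first identity in (2.1) is Poisson summation. The Laplace transforms in $t$ of $p_t(y)$ and $f(t)$ are $e^{-|y|\sqrt z}/(2\sqrt z)$ and $e^{-m\sqrt z}$. This gives the first-passage identity
$$
p_t(m+|y|)=\int_0^tf(u)p_{t-u}(y)\,du, \tag{2.4}
$$
and hence the second identity in (2.1). The terms of the full lattice sum missing from $G_t(k)$ have indices $m+n$ with $n\ge0$, or $-m+n$ with $n<0$. Their sum is $(-1)^kB_t(\pi k/m)$.

Finally, the formula [8, (10.32.10)]
$$
\int t^{q-1}e^{-\delta^2t-y^2/(4t)}\,dt=2\Big(\frac y{2\delta}\Big)^qK_q(\delta y),\qquad y>0,\ q\in\mathbb R, \tag{2.5}
$$
shows that $\rho(h_0\mathbf n)=c_0\int w(t)\prod_ip_t(n_i)\,dt$. Summing over $\mathbf n$ gives (2.2), and (2.1) gives (2.3). ∎

If $\alpha\le0$, that is, $d=1$ and $\nu\le1/2$, then (2.1) and $(u+v)^\alpha\le v^\alpha$ give
$$
J_{\{1\}}=\iint(u+v)^\alpha e^{-\delta^2(u+v)}f(u)A_v(\theta_1)\,du\,dv\le e^{-L}J_\emptyset. \tag{2.6}
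$$
This recovers the known fact that $R^{\rm ext}$ is then positive definite for every $m$. We set $\ell_*=0$ in this case, and assume $\alpha>0$ from now on unless stated otherwise.

### 2.2 Positive definiteness

Put
$$
\omega=\pi\min\{1,2\nu\}^{1/d},\qquad \chi=\frac{\omega^2}{\delta^2},\qquad N=\Big(1+\frac{\alpha\chi}{1+\chi}\Big)^{1/2},\qquad H(b)=2b-\alpha\log\Big(1+\frac b\alpha\Big).
$$
Note that $H(0)=0$ and $1\le H'\le2$ on $[0,\infty)$. Let $b_*>0$ be the solution of
$$
H(b_*)=\alpha\log(1+\chi)-\log N, \tag{2.7}
$$
whose right-hand side is positive by Lemma 2.4. The threshold and the width of the error are
$$
\ell_*=\lambda\sqrt{\frac{2b_*(b_*+\alpha)}{\nu}},\qquad \Delta=h_0+\frac{\lambda}{\sqrt{2\nu}}. \tag{2.8}
$$
For $\nu=\infty$ we take the limits
$$
\ell_*=\lambda\sqrt{\frac{\pi^2\lambda^2}{h_0^2}-\log\Big(1+\frac{\pi^2\lambda^2}{2h_0^2}\Big)},\qquad \Delta=h_0. \tag{2.9}
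$$

**Theorem 2.3.** *There is a constant $C$, depending only on $d$, such that the following hold for all $0<\nu\le\infty$ with $\nu>1-d/2$ and all $\lambda,h_0>0$.*

*(i) If $\ell\ge\ell_*+C\Delta$, then $R^{\rm ext}$ is positive definite.*

*(ii) If $\ell\le\ell_*-C\Delta$ and $m\ge m_-$, then $R^{\rm ext}$ has a negative eigenvalue. Here*
$$
m_-=\begin{cases}C,&\nu\ge1/2,\\ C^{1/\nu},&\nu<1/2,\ d=2,\\ C\nu^{-1/d},&\nu<1/2,\ d\ge3.\end{cases}
$$

Part (ii) covers every $m$ in the stated range, so (1.3) follows, for any $\nu$, as soon as $m_0\ge m_-$. A lower restriction on $m$ is unavoidable: $G_t>0$ when $m=1$, and Theorem 2.7 will show that the dependence of $m_-$ on $\nu$ is also sharp.

The proof uses three lemmas, in which $\nu<\infty$. We measure $\ell$ by the number $b>0$ defined by
$$
L^2=4b(b+\alpha),\quad\text{equivalently}\quad \ell=\ell(b):=\lambda\sqrt{2b(b+\alpha)/\nu}.
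$$
We also write
$$
\tau=\frac{b+\alpha}{\delta^2},\qquad \gamma=\frac m{2\tau},\qquad Q=e^{H(b_*)-H(b)},\qquad \eta=\frac1{10+2d}.
$$
Thus $\gamma^2\tau=m^2/(4\tau)=b$ and $\delta^2/\gamma^2=1+\alpha/b$. For $1\le q\le d$, define $b_q\in[b,qb]$ by $b_q(b_q+\alpha)=qb(b+\alpha)$, and put
$$
\Omega_q=\Gamma(\beta)\,\beta^{-1/2}\,\delta^{-2\alpha-1}e^{-H(b_q)}.
$$

**Lemma 2.4.** *We have*
$$
\tfrac14(N^2-1)\le\tfrac14\alpha\log(1+\chi)\le b_*\le\alpha\log(1+\chi)\le\alpha\chi. \tag{2.10}
$$
*Also $N^2\gtrsim\beta/(1+\delta^2)$, and the reverse estimate holds if $\delta^2\le1+\nu$. Finally,*
$$
|\ell-\ell_*|\lesssim(1+|b-b_*|)\,\Delta. \tag{2.11}
$$

*Proof.* We have $2\log N\le N^2-1\le\alpha\log(1+\chi)$, so (2.10) follows from $1\le H'\le2$. For $\nu\ge1/2$, the estimates of $N$ follow from $N^2=(\delta^2+\pi^2\beta)/(\delta^2+\pi^2)$. For $\nu<1/2$ they follow from $N\asymp\beta\asymp1$.

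Let $b'=1+b_*$, so that $b'\gtrsim N^2$. The function $\ell(\cdot)$ is increasing and concave and vanishes at zero. Therefore $|\ell(b)-\ell(b')|\le|b-b'|\,\ell(b')/b'$, and
$$
\frac{\ell(b')}{b'}=\lambda\sqrt{\frac2\nu\Big(1+\frac\alpha{b'}\Big)}\lesssim\frac{\lambda(1+\delta)}{\sqrt\nu}\asymp\Delta .
$$
Applying this at $b$ and at $b_*$ proves (2.11). ∎

Inserting (2.10) in (2.8) gives $\ell_*\asymp\lambda\alpha\nu^{-1/2}\log(1+\omega/\delta)$, which contains (1.4). The next lemma bounds all the truncation terms at all frequencies.

**Lemma 2.5.** *Suppose $\delta^2\le1+\nu$ and $b\ge(1+b_*)/2$. Let $S$ have $q\ge1$ elements, and put $\vartheta=\min\{\omega,\max_{i\in S}\theta_i\}$. Then*
$$
\frac{J_S}{J_\emptyset}\ \lesssim\ N^{-q}\Big(1+\frac{q\vartheta^2}{\delta^2}\Big)^\alpha e^{-H(b_q)}\ \le\ \max\{Q,Q^q\}. \tag{2.12}
$$

*Proof.* Put $I_S=\int w(t)A_t(0)^{d-q}\prod_{i\in S}B_t(\theta_i)\,dt$. We first show that
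$$
\frac{J_S}{J_\emptyset}\lesssim\frac{(\delta^2+q\vartheta^2)^\beta}{\Gamma(\beta)}\,I_S. \tag{2.13}
$$
Suppose that $\theta_i\le\omega$ for all $i\in S$. Let
$$
z=\delta^2+\sum_{i\in S}\theta_i^2,\qquad z_{\mathbf r}=z+\sum_{i\notin S}(\theta_i+2\pi r_i)^2\quad(\mathbf r\in\mathbb Z^{d-q}).
$$
By Lemma A.1(c), $\Psi(t)=\prod_{i\in S}e^{t\theta_i^2}B_t(\theta_i)$ is nondecreasing. Rescaling $t$ and using $A_t(0)\ge1$, we obtain
$$
J_S=\sum_{\mathbf r}\int t^\alpha e^{-z_{\mathbf r}t}\Psi(t)\,dt\le\sum_{\mathbf r}\Big(\frac z{z_{\mathbf r}}\Big)^\beta\int t^\alpha e^{-zt}\Psi(t)\,dt\le\frac{z^\beta J_\emptyset}{\Gamma(\beta)}\,I_S .
$$
Since $z\le\delta^2+q\vartheta^2$, this gives (2.13). In the remaining case $\nu<1/2$, $\vartheta=\omega$ and $\delta\lesssim1$. Then (2.13) follows from $J_S\le I_S$ and
$$
J_\emptyset\gtrsim\sum_{\mathbf r\ne0}|\mathbf r|^{-2\nu-d}\gtrsim\nu^{-1}\asymp\omega^{-2\beta}.
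$$

Next we estimate $I_S$. The hypotheses and Lemma 2.4 give $b\gtrsim N^2$ and $\tau\gtrsim\beta/\delta^2\gtrsim N^2$. Consequently
$$
\tau^{-1/2}(1+1/\gamma)=\tau^{-1/2}+b^{-1/2}\lesssim N^{-1},\qquad \tau^{-1/2}\lesssim\gamma,\qquad 1\le\delta/\gamma\lesssim1+\delta .
$$
Apply either upper bound of Lemma A.1(b) to the factor with the largest $\theta_i$, and the first upper bound to the other $q-1$ factors. Since $A_t(0)\lesssim1+t^{-1/2}$, Lemma A.2 yields
$$
I_S\lesssim\Omega_q\,N^{1-q}\min\{1+1/\gamma,\ \gamma/\vartheta^2\}.
$$
Moreover,
$$
(\delta^2+q\vartheta^2)\min\{1+1/\gamma,\gamma/\vartheta^2\}\le\delta^2(1+1/\gamma)+q\gamma\lesssim\delta(1+\delta).
$$
Inserting these bounds in (2.13), and using $(1+\delta)\beta^{-1/2}\lesssim N^{-1}$, proves the first inequality in (2.12).

For the second, regard $Y=e^{H(b)/\alpha}$ as a function of $y=b(b+\alpha)$. Then
$$
\frac{dY}{dy}=\frac{Y}{\alpha(b+\alpha)},\qquad \frac d{db}\log\frac{dY}{dy}=\frac{2b}{\alpha(b+\alpha)}\ge0 .
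$$
So $Y$ is convex in $y$, with $Y(0)=1$. Writing $e^{H(b)/\alpha}=1+\chi'$, we deduce $e^{H(b_q)/\alpha}\ge1+q\chi'$. The ratio $(1+q\chi)/(1+q\chi')$ is at most $(1+\chi)/(1+\chi')$ if $\chi\le\chi'$. If $\chi\ge\chi'$, it is at most the $q$th power of that quantity, by Bernoulli's inequality. By (2.7), $((1+\chi)/(1+\chi'))^\alpha=NQ$. Hence the middle expression in (2.12) is at most $N^{-q}\max\{NQ,(NQ)^q\}\le\max\{Q,Q^q\}$. ∎

Negative eigenvalues are found on a coordinate axis, near the frequency $\omega$.

**Lemma 2.6.** *Put $V=\Gamma(\beta)(\delta^2+\omega^2)^{-\beta}$. There are $K_1,K_2\ge1$, depending only on $d$, with the following properties.*

*(a) If $\eta\le b\le b_*-K_1$, then some eigenvalue is at most $-c_0V$.*

*(b) If $b\le\eta$, $b_*\ge1$, $\nu\le2$ and $(m\omega)^{2\alpha}\ge K_2$, then some eigenvalue is negative.*

*Proof.* By (2.10),
$$
m^2\omega^2=4\chi b(b+\alpha)\ge4bb_*. \tag{2.14}
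$$
In both cases we therefore have $m\omega\ge4\pi$, if $K_1,K_2$ are large. Choose an even $k$ with $\theta=\pi k/m\in(\omega-2\pi/m,\omega]$; then $\theta\ge\omega/2$. For $\mathbf k=(k,0,\dots,0)$ we have $\Lambda_{\mathbf k}/c_0=P_+-P_-$, where
$$
P_+=\int w(t)A_t(\theta)G_t(0)^{d-1}dt,\qquad P_-=\int w(t)B_t(\theta)G_t(0)^{d-1}dt .
$$
Lemma A.1(a) gives $1-e^{-m^2/(4t)}\le G_t(0)\le A_t(0)$. With $z=\delta^2+\theta^2$, it also gives
$$
P_+\lesssim\Gamma(\beta)z^{-\beta}+\Gamma(\nu)z^{-\nu}\lesssim\Gamma(\beta)z^{-\beta}. \tag{2.15}
$$
For the last step, note that $\alpha\chi\ge b_*\ge1$ implies $z\le\beta\omega^2$, and that $\Gamma(\nu)/\Gamma(\beta)\lesssim\beta^{-d/2}\omega^{-d}$.

(a) Put $y=\chi/(1+\chi)$, so that $\alpha y\le4b_*$. We have
$$
\frac{\delta^2+\omega^2}{z}\le\min\Big\{4,\ 1+\frac{16\pi y}{m\omega}\Big\}.
$$
Together with (2.14) and (2.15), this gives
$$
P_+\lesssim V\exp\big(32\pi\sqrt{b_*/b}\,\big).
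$$

For $\tau/e\le t\le e\tau$ we have $G_t(0)\gtrsim1$ and $1/t\lesssim\gamma^2\le\delta^2b_*/\alpha\le\omega^2$. On this interval Lemma A.1(b) gives $B_t(\theta)\gtrsim\gamma\omega^{-2}p_t(m)$. By Lemma A.2,
$$
\frac{P_-}V\gtrsim\frac{\gamma\,\Omega_1}{\omega^2V}=\frac{NQ}{y\sqrt\beta}\sqrt{\frac b{b+\alpha}}\ge e^{b_*-b}\sqrt{\frac b{5b_*}} .
$$
Here we used $N^2\ge\beta y$, $b+\alpha\le5b_*/y$ and $H'\ge1$. Since $b_*/b\le1+(b_*-b)/\eta$, these estimates imply $P_-\ge P_++V$ once $b_*-b$ is large enough.

(b) Now $L\lesssim1$, and (2.15) gives $P_+\lesssim\omega^{-2\beta}$. For $m^2\le t\le2m^2$ we have $w(t)\gtrsim m^{2\alpha}$ and $G_t(0)\gtrsim1$. Lemma A.1(b) gives $B_t(\theta)\gtrsim(m\omega)^{-2}$ there. Hence $P_-/P_+\gtrsim(m\omega)^{2\alpha}$. ∎

**Proof of Theorem 2.3.** First let $\nu<\infty$. Given $K$, (2.11) lets us choose $C$ so that $b\ge b_*+K$ in (i) and $b\le b_*-K$ in (ii).

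(i) We prove that
$$
\Lambda_{\mathbf k}\ge\tfrac12c_0J_\emptyset\quad\text{for all }\mathbf k. \tag{2.16}
$$
If $\delta^2\le1+\nu$, this follows for large $K$ from (2.2) and Lemma 2.5, because $Q\le e^{-K}$.

If $\delta^2>1+\nu$, let $T$ have the gamma distribution with shape $\nu$ and rate $\delta^2$. Then $\mathbb ET\le1$ and $\mathbb ET^d\lesssim1$, so
$$
\rho(h_0\mathbf n)=\mathbb Ee^{-|\mathbf n|^2/(4T)}\lesssim|\mathbf n|^{-2d}.
$$
Since $c_0J_\emptyset$ is the sum over the whole lattice, $|\Lambda_{\mathbf k}-c_0J_\emptyset|\lesssim m^{-d}$. Also $\mathbb P(T\le2)\ge1/2$, and $\sqrt{4\pi t}\,A_t(\theta)\gtrsim1$ for $t\le2$ by Lemma A.1(a),(d). Thus
$$
c_0J_\emptyset=\mathbb E\prod_i\big(\sqrt{4\pi T}A_T(\theta_i)\big)\gtrsim1 .
$$
As $m\ge C$, (2.16) follows for large $C$.

(ii) If $b\ge\eta$, apply Lemma 2.6(a). Suppose $b<\eta$. If $\nu\ge2$, then $L^2\le4\eta\beta<\nu/2$, and Lemma A.3 applies.

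If $\nu<2$, then for large $C$ the condition $m\ge m_-$ implies $(m\omega)^{2\alpha}\ge K_2$, except possibly when $d=1$ and $\nu\le3/4$. By Lemma 2.6(b), it remains to treat $d=1$, $0<\alpha\le1/4$ and $(m\pi)^{2\alpha}<K_2$. Here (2.10) gives $\chi\ge\frac12e^{K/\alpha}$. For large $K$,
$$
L^2=\frac{(m\pi)^2}\chi\le2\,(K_2e^{-K})^{1/\alpha}<\frac{\alpha^4}{81},
$$
and Lemma A.3 applies again.

Finally, fix $m,h_0,\lambda$ and let $\nu\to\infty$, having increased $C$ by one. The matrix, $\ell_*$ and $\Delta$ converge to their Gaussian counterparts. For each $u\ge0$,
$$
c_0\Gamma(\beta)(\delta^2+u)^{-\beta}\to(2\pi)^{d/2}(\lambda/h_0)^d\,e^{-\lambda^2u/(2h_0^2)}>0 .
$$
So (2.16) gives (i) in the limit. If $\ell>\lambda$, then $b\to\ell^2/(2\lambda^2)>\eta$, and Lemma 2.6(a) gives (ii) in the limit. If $\ell\le\lambda$, use Lemma A.3. ∎

### 2.3 Small smoothness

For small $\nu$, the matrix is also positive definite on an initial range of $m$.

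**Theorem 2.7.** *Let $d\ge2$ and $0<\nu<1/2$. There is $c>0$, depending only on $d$, such that for all $\lambda,h_0>0$ the matrix $R^{\rm ext}$ is positive definite if*

*(a) $\nu m^d\le c$, or*

*(b) $d=2$ and $\nu\log(2m)\le c$.*

*Proof.* Clearly $\Lambda_{\mathbf 0}>0$. For $\mathbf k\neq\mathbf0$ we may assume $\theta_1=\max_i\theta_i\ge\pi/m$. By Lemma A.1(d),
$$
\int_0^{1/8}w(t)\prod_iG_t(k_i)\,dt\gtrsim\frac{e^{-\delta^2/8}}\nu. \tag{2.17}
$$

(a) For $t\ge1/8$ we have $|G_t(k_i)|\lesssim\min\{1,mt^{-1/2}\}$. Since $\sum_{n=-m}^{m-1}e^{-{\rm i}n\theta_1}=0$, we also have $|G_t(k_1)|\lesssim m^3t^{-3/2}$. Splitting at $t=m^2$, we find that the rest of the integral in (2.2) is $O(e^{-\delta^2/8}m^{d+2\nu})$. The hypothesis implies $m^{2\nu}\lesssim1$, so (2.17) dominates when $c$ is small.

(b) For small $c$ we have $\nu\le1/4$ and $m^{2\nu}\lesssim1$. If $\delta>1$, then (2.10) gives $\ell_*+\Delta\lesssim h_0$, so Theorem 2.3(i) and part (a) together cover every $m$. Assume therefore that $\delta\le1$.

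For $\xi\in(\pi/m)\mathbb Z$, (2.4) gives
$$
g_t(\xi):=\int_{-m}^mp_t(y)\cos(\xi y)\,dy=e^{-t\xi^2}-\cos(m\xi)\int_0^tf(u)e^{-(t-u)\xi^2}du. \tag{2.18}
$$
Thus $|g_t|\le1$ and $G_t(k_i)=\sum_rg_t(\theta_i+2\pi r)$.

Let $X$ be a standard exponential variable, and let $T$ be independent of $X$ with $m^2T$ having density $f$. The law of $T$ does not depend on $m$, and $\mathbb ET^{1/4}<\infty$. For $\varphi\ge0$ and $z=\delta^2+\xi^2$, (2.18) gives
$$
\int\varphi(t)e^{-\delta^2t}|g_t(\xi)|\,dt\le\frac1z\,\mathbb E\big[\varphi(X/z)+\varphi(X/z+m^2T)\big]. \tag{2.19}
$$
Taking $\varphi(t)=t^\nu$ and summing over $\xi=\theta_i+2\pi r$ with $r\ne0$, we obtain $\int w(t)|G_t(k_i)-g_t(\theta_i)|\,dt\lesssim1$. Since $|G_t|\lesssim1$ for $t\ge1/8$, (2.17) yields
$$
\frac{\Lambda_{\mathbf k}}{c_0}\ge\frac{c'}\nu-C'+\int t^\nu e^{-\delta^2t}g_t(\theta_1)g_t(\theta_2)\,dt
$$
with absolute constants $c',C'>0$. It suffices to show that the last integral is nonnegative for small $c$.

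First omit the factor $t^\nu$. By (2.18), $\partial_tg_t(\theta_i)=-\theta_i^2g_t(\theta_i)-(-1)^{k_i}f(t)$, with initial value $1$. Integrating the derivative of $e^{-\delta^2t}g_t(\theta_1)g_t(\theta_2)$ gives
$$
(\delta^2+|\boldsymbol\theta|^2)\int e^{-\delta^2t}g_t(\theta_1)g_t(\theta_2)\,dt\ge1-\int f(t)\big(|g_t(\theta_1)|+|g_t(\theta_2)|\big)\,dt. \tag{2.20}
$$
We have $|g_t(\theta_2)|\le g_t(0)=1-\int_0^tf$. Since $p_t(y)\ge p_t(m)$ on $[-m,m]$, and $|\cos\theta_1y|$ has mean $2/\pi$ there,
$$
|g_t(\theta_1)|\le g_t(0)-2m(1-2/\pi)\,p_t(m).
$$
Now $\int f(t)g_t(0)\,dt=1/2$ and $\int f(t)p_t(m)\,dt=1/(2\pi m)$. The right-hand side of (2.20) is therefore at least $(1-2/\pi)/\pi$.

To restore $t^\nu$, apply (2.19) with $\xi=\theta_1$ and $\varphi(t)=|t^\nu-1|$. Here $m^{-2}\le z\le11$, so both arguments of $\varphi$ lie between $X/11$ and $m^2(X+T)$. As $c\to0$, we have $\nu\to0$ and $m^{2\nu}\to1$. By dominated convergence, the expectation in (2.19) tends to zero uniformly. Since $2z\ge\delta^2+|\boldsymbol\theta|^2$, the error is smaller than the lower bound from (2.20) when $c$ is small. ∎

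We can now answer the question in [6, Remark 2.10].

**Corollary 2.8.** *Let $\lambda\le1$ and $h_0/\lambda\le e^{-1}$. Constants $C_1,C_2$, depending only on $d$, for which (1.2) implies positive definiteness for all $0<\nu<1/2$ exist if and only if $d\le2$.*

*Proof.* The case $d=1$ is (2.6). Let $d=2$ and $n=\lambda/h_0\ge e$, so that $\chi=\pi^2n^2$. By (2.10) and Theorem 2.3(i), the matrix is positive definite when
$$
\ell/\lambda\ge C'(\nu^{-1/2}+\nu^{1/2}\log n). \tag{2.21}
$$
Fix a small $\varepsilon>0$. If $\nu\log n\ge\varepsilon$, then (1.2) with large $C_2$ implies (2.21). If $\nu\log n<\varepsilon$, then $\nu<\varepsilon$, and every $m$ violating (2.21) satisfies $m\le2C'n\nu^{-1/2}$. For small enough $\varepsilon$, Theorem 2.7(b) covers all these $m$.

For $d\ge3$, take $\lambda=1$, $h_0=1/3$ and $m=\lceil\nu^{-1/2}\rceil$, and let $\nu\to0$. Then $\ell\to\infty$, so (1.2) eventually holds. However, $\chi=9\pi^2(2\nu)^{2/d-1}\to\infty$, so $\ell_*/\Delta\to\infty$, while $\ell\lesssim\Delta$. Eventually $m\ge m_-$, and Theorem 2.3(ii) gives a negative eigenvalue. ∎

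### 2.4 Fine grids

In this subsection and in §3, constants may also depend on $\nu$ and $\lambda$. With $\mathbf e_1$ the first unit vector, put
$$
M(\theta)=4\sin^2(\theta/2)\sum_{\mathbf r\in\mathbb Z^d}|\theta\mathbf e_1+2\pi\mathbf r|^{-2\nu-d},\qquad \mu=\min_{0<\theta\le\pi}M(\theta).
$$
The minimum exists and is positive, since $\alpha>0$ implies $M(\theta)\to\infty$ as $\theta\to0$.

**Theorem 2.9.** *Fix $d$, $\lambda$ and $0<\nu<\infty$ with $\alpha>0$. Let $\ell_0=\lambda L_0/\sqrt{2\nu}$, where*
$$
L_0=2\alpha\log\frac1\delta+\alpha\log\Big(\alpha\log\frac1\delta\Big)-\log\big(\Gamma(\beta)\mu\big).
$$
*For every $\varepsilon>0$ and all sufficiently small $h_0$, the matrix $R^{\rm ext}$ is positive definite if $\ell\ge\ell_0+\varepsilon$, and has a negative eigenvalue if $\varepsilon\le\ell\le\ell_0-\varepsilon$. In particular, $\ell_{\min}=\ell_0+o(1)$.*

*Proof.* Equation (2.7) gives $2b_*=L_0+O(1)$, and $2b\le L\le2b+\alpha$. By Theorem 2.3, we need only consider bounded $L-L_0$, and then $b=b_*+O(1)$. By compactness, it suffices to study sequences of grids and indices along which
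$$
\delta\to0,\qquad L-L_0\to y\ne0,\qquad \boldsymbol\theta\to\bar{\boldsymbol\theta}\in[0,\pi]^d .
$$

We have $J_\emptyset\gtrsim1$, $e^{-H(b)}\asymp\delta^{2\alpha}$, and $b_q-b\to\infty$ for $q\ge2$. Lemma 2.5 therefore shows that $J_S/J_\emptyset\to0$ for nonempty $S$, unless $S=\{i\}$ with $\bar\theta_i>0$.

If also $\bar\theta_j>0$ for some $j\ne i$, Lemma A.1(a) eventually bounds the integrand of $J_{\{i\}}$ by a constant times
$$
t^\alpha(1+t^{-1/2})^d\,e^{-t\bar\theta_j^2/2}\,e^{-m^2/(4t)} .
$$
Then $J_{\{i\}}\to0$ by dominated convergence. Hence $\Lambda_{\mathbf k}/(c_0J_\emptyset)\to1$ unless exactly one coordinate of $\bar{\boldsymbol\theta}$ is positive. Let that coordinate be $\bar\theta_1$. By (2.3),
$$
J_\emptyset\to\frac{\Gamma(\beta)M(\bar\theta_1)}{4\sin^2(\bar\theta_1/2)} .
$$

We have $J_{\{1\}}\le\int w(t)B_t(\theta_1)A_t(0)^{d-1}dt$, with equality if $k_2=\dots=k_d=0$. Since $A_t(0)-1\lesssim e^{-t}t^{-1/2}$, the same dominated convergence argument lets us replace $A_t(0)$ by $1$, with error $o(1)$. By (2.1),
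$$
\int w(t)B_t(\theta_1)\,dt=\sum_{r\in\mathbb Z}\iint(u+v)^\alpha e^{-\delta^2u}f(u)\,e^{-(\delta^2+(\theta_1+2\pi r)^2)v}\,du\,dv .
$$
For any $\varepsilon'>0$ we have $u^\alpha\le(u+v)^\alpha\le(1+\varepsilon')u^\alpha+C_{\varepsilon'}v^\alpha$. The term $v^\alpha$ contributes $O(e^{-L})$, which tends to zero. By (2.5) and the asymptotics $K_q(L)=(1+o(1))\sqrt{\pi/(2L)}\,e^{-L}$,
$$
\int u^\alpha e^{-\delta^2u}f(u)\,du=\sqrt{\frac{2L}\pi}\Big(\frac L{2\delta^2}\Big)^\alpha K_{\alpha-1/2}(L)\to\Gamma(\beta)\,\mu\,e^{-y}.
$$
Using $\sum_r(\theta+2\pi r)^{-2}=1/(4\sin^2(\theta/2))$, we conclude that
$$
\limsup\frac{J_{\{1\}}}{J_\emptyset}\le\frac{\mu e^{-y}}{M(\bar\theta_1)},
$$
and that the ratio converges to this value if $k_2=\dots=k_d=0$.

If $y>0$, it follows that $\Lambda_{\mathbf k}>0$ eventually, along every such sequence. If $y<0$, choose $\mathbf k=(k,0,\dots,0)$ with $k$ even and $\pi k/m$ tending to a minimiser of $M$. Then $\Lambda_{\mathbf k}/(c_0J_\emptyset)\to1-e^{-y}<0$. ∎

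## 3 Eigenvalue decay

Let $h_0=1/m_0$ and $\ell=\ell_{\min}$, and let $\Lambda_1\ge\dots\ge\Lambda_s\ge0$ be the ordered eigenvalues. The conjecture [6, (3.9)] asserts that
$$
D(m_0):=\max_{1\le j\le s}\ j^{1/2+\nu/d}\sqrt{\Lambda_j/s}
$$
is bounded independently of $m_0$. It was motivated by the quasi-Monte Carlo analysis in [7], whose dimension-independent estimate assumes that $\sum_j(\Lambda_j/s)^{p/2}$ is bounded for some $p<1$.

**Theorem 3.1.** *Fix $d$, $\lambda$ and $0<\nu<\infty$. For all sufficiently large $m_0$,*
$$
\frac{\Lambda_j}s\lesssim\ell^{-d}\big(1+j\ell^{-d}\big)^{-1-2\nu/d},\qquad 1\le j\le s. \tag{3.1}
$$
*If $d=1$ and $\nu\le1/2$, then $D(m_0)$ is bounded. In every other case*
$$
D(m_0)\asymp(\log m_0)^\nu,\qquad \sum_{j=1}^s\Big(\frac{\Lambda_j}s\Big)^{p/2}\gtrsim(\log m_0)^{d(1-p/2)}\quad(0<p<2).
$$

*Proof.* If $\alpha\le0$, then $\ell=1$, and (2.6) gives $\Lambda_{\mathbf k}\le2c_0J_\emptyset$. If $\alpha>0$, Theorem 2.9 gives $\ell\asymp\log m_0$ and $b=b_*+O(1)$, so Lemma 2.5 gives $\Lambda_{\mathbf k}\lesssim c_0J_\emptyset$. For $\delta\le1$, the sum (2.3) is comparable to its term $\mathbf r=\mathbf0$. In both cases, therefore,
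$$
\frac{\Lambda_{\mathbf k}}s\lesssim m^{-d}\delta^{2\nu}\big(\delta^2+|\boldsymbol\theta|^2\big)^{-\beta}\asymp\ell^{-d}\big(1+|\mathbf k|/\ell\big)^{-2\nu-d},\qquad \mathbf k\in\{-m,\dots,m-1\}^d .
$$
The $j$th lattice point in order of length satisfies $1+|\mathbf k|\gtrsim j^{1/d}$. This proves (3.1), and hence $D(m_0)\lesssim\ell^\nu$.

Now let $\alpha>0$. The diagonal entries of $R^{\rm ext}$ equal $1$, so $\sum_j\Lambda_j/s=1$. Also $\Lambda_1/s\le C'\ell^{-d}$ by (3.1). With $j_0=\lfloor\ell^d/(2C')\rfloor$, we obtain
$$
\frac12\le\sum_{j>j_0}\frac{\Lambda_j}s\le D(m_0)^2\sum_{j>j_0}j^{-1-2\nu/d}\lesssim D(m_0)^2\,\ell^{-2\nu}.
$$
Finally, $\sum_j(\Lambda_j/s)^{p/2}\ge(\Lambda_1/s)^{p/2-1}\gtrsim\ell^{d(1-p/2)}$. ∎

Thus the logarithmic factor in the bound of [2] is optimal, and that bound holds for the minimal embedding and for all finite $\nu>0$. When $\alpha>0$, the summability assumption above cannot hold uniformly in $m_0$. Summing (3.1) shows that the stated logarithmic growth is exact when $2d/(d+2\nu)<p<2$.

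## 4 Comparison with earlier experiments

We report no new computations. In the experiments of [6, §4.1], $\ell_{\min}$ grew like $\nu^{1/2}$ for $d=2$ and somewhat more slowly for $d=3$. This agrees with the leading coefficient $(2\nu+d-2)/\sqrt{2\nu}$ in Theorem 2.9. It equals $\sqrt{2\nu}$ for $d=2$, while for $d=3$ its slope on a log-log plot is $(2\nu-1)/(4\nu+2)<1/2$.

For the Gaussian covariance with $n=\lambda/h_0\ge1$, (2.9) places the threshold at
$$
m=\pi n^2-\pi^{-1}\log n+O(1).
$$
The sharp coefficient of $\lambda^2/h_0$ in $\ell$ is therefore $\pi$. The proof of [6, Theorem 2.11] gives $3\pi\sqrt{2d}$; the coefficient $\sqrt2$ printed in the arXiv statement is too small.

All our results concern exact arithmetic. For $n=8$, (2.9) gives $\ell_*\approx25\lambda$. The values $8\lambda$ and $9\lambda$ in [6, Table 1] were obtained by disregarding eigenvalues of modulus below $10^{-13}$, and so measure a different quantity.

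## Appendix A. Auxiliary estimates

**Lemma A.1.** *Let $t>0$, $0\le\theta\le\pi$ and $\gamma_t=m/(2t)$.*

*(a) We have $e^{-t\theta^2}\le A_t(\theta)\lesssim e^{-t\theta^2}(1+t^{-1/2})$ and $B_t(\theta)\le B_t(0)\le e^{-m^2/(4t)}A_t(0)$.*

*(b) We have*
$$
\frac{2\gamma_t}{\gamma_t^2+\theta^2+1/(2t)}\le\frac{B_t(\theta)}{p_t(m)}\lesssim\min\Big\{1+\frac1{\gamma_t},\ \frac{\gamma_t+t^{-1/2}}{\theta^2}\Big\}.
$$

*(c) If $\theta=0$ or $\theta\ge\pi/m$, then $e^{t\theta^2}B_t(\theta)$ is nondecreasing in $t$.*

*(d) If $t\le1/8$, then $A_t(\theta)\ge p_t(0)/2$ and $G_t(k)\ge p_t(0)/2$.*

*Proof.* Part (a) follows from (2.1) and the inequalities $(\theta+2\pi r)^2-\theta^2\ge4\pi^2|r|(|r|-1)$ and $(m+|n|)^2\ge m^2+n^2$. Part (d) follows from $2\sum_{n\ge1}e^{-2n^2}<1/2$.

(b) Write $B_t(\theta)/p_t(m)=\sum_n\psi(n)\cos n\theta$, where $\psi(y)=e^{-\gamma_t|y|-y^2/(4t)}$. The first upper bound comes from a geometric series. For the second, two summations by parts give
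$$
4\sin^2(\theta/2)\sum_n\psi(n)\cos n\theta\le\sum_n|\psi(n+1)-2\psi(n)+\psi(n-1)|\le{\rm TV}(\psi').
$$
On each half-line $\psi'$ changes monotonicity at most once. Its total variation, including the jump at zero, is $4\sup|\psi'|\le4(\gamma_t+t^{-1/2})$.

For the lower bound, note that
$$
\sum_ne^{-\gamma_t|n|}\cos n\phi=\frac{\sinh\gamma_t}{\cosh\gamma_t-\cos\phi}\ge\frac{2\gamma_t}{\gamma_t^2+\phi^2}.
$$
Average this over a normal variable $\phi$ with mean $\theta$ and variance $1/(2t)$, and apply Jensen's inequality.

(c) We have $f'/f=m^2/(4t^2)-3/(2t)\ge-9/(4m^2)$. If $\theta\ge\pi/m$, then $e^{t\theta^2}f(t)$ is increasing. By (2.1), $e^{t\theta^2}B_t(\theta)$ is its convolution with a positive function, and so is increasing too.

For $\theta=0$, use $f'(t-u)\ge-\frac94e^{9u/4}f(t)$ and $A_u(0)\ge1$ to get
$$
\partial_tB_t(0)=f(t)+\int_0^tf'(t-u)\big(A_u(0)-1\big)\,du\ge f(t)\Big(1-\frac94\sum_{r\ge1}\frac2{4\pi^2r^2-9/4}\Big)>0 .
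$$
The last sum is less than $1/6$. ∎

**Lemma A.2.** *Use the notation of §2.2, and suppose $b\ge\eta$. If $\varphi$ is a nonnegative linear combination of powers $t^p$ with $|p|\le2d$, then*
$$
\int\varphi(t)w(t)e^{-qm^2/(4t)}dt\lesssim\varphi(\tau)\sqrt\tau\,\Omega_q,\qquad \int_{\tau/e}^{e\tau}w(t)e^{-m^2/(4t)}dt\gtrsim\sqrt\tau\,\Omega_1 .
$$

*Proof.* It suffices to take $\varphi(t)=t^p$. Put $a=b_q+\alpha$ and $t_q=a/\delta^2\asymp\tau$, and let $F(v)=e^v-1-v$. The substitution $t=t_qe^v$ turns the first integral into
$$
t_q^{p+1}\,\delta^{-2\alpha}\Big(\frac\alpha e\Big)^\alpha e^{-H(b_q)}\int_{\mathbb R}e^{(p+1)v-aF(v)-b_qF(-v)}\,dv .
$$
Since $a\ge b_q\ge\eta$,
$$
aF(v)+b_qF(-v)\ge\tfrac a2F(v)+\eta(\cosh v-1).
$$
The last term absorbs $(p+1)v$, and $F(v)\gtrsim\min\{v^2,|v|\}$. Thus the integral over $\mathbb R$ is $\lesssim a^{-1/2}$. Restricting to $|v|\le\min\{1,a^{-1/2}\}$ gives the matching lower bound. Now use $t_qa^{-1/2}=\sqrt{t_q}/\delta$ and Stirling's formula in the form $(\alpha/e)^\alpha\asymp\Gamma(\beta)\beta^{-1/2}$. ∎

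The last lemma uses the familiar test with two antipodal pairs of points on a circle.

**Lemma A.3.** *Let $m\ge2$. Then $R^{\rm ext}$ has a negative eigenvalue in each of the following cases:*

*(a) $2\le\nu<\infty$ and $L^2<\nu/2$;*

*(b) $d=1$, $1/2<\nu\le3/4$ and $L<\alpha^2/9$;*

*(c) $\nu=\infty$ and $\ell\le\lambda$.*

*Proof.* Write $\rho_j=\rho(jh_0\mathbf e_1)$. Take the vector with entries $1,-1,1,-1$ at the indices $0,1,m,m+1$ on the first axis, and zero elsewhere. Its quadratic form is $4(\rho_0+\rho_m-\rho_1-\rho_{m-1})$. This is negative if the radial profile of $\rho$ is strictly concave on $[0,\ell]$, which proves (c).

For finite $\nu$, differentiate the Gaussian mixture twice with respect to the variable $r$ of (1.1). The second derivative has the sign of $2\bar u-1$, where $\bar u$ is the mean of the probability density proportional to $u^{-\nu}e^{-u-r^2/(4u)}$ on $(0,\infty)$. We show that $\bar u<1/2$ for $0<r\le L$.

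Integration by parts gives
$$
r^2/4=\overline{u^2}+(\nu-2)\bar u\ge\bar u(\bar u+\nu-2).
$$
In case (a), $\bar u\ge1/2$ would force $r^2\ge2\nu-3\ge\nu/2$, a contradiction.

In case (b), the normalising integral is at least
$$
\Gamma(1-\nu)-\int u^{-\nu}\min\{1,r^2/u\}\,du\ge\Gamma(1-\nu)(1-6\sqrt r).
$$
The unnormalised first moment is at most $\Gamma(2-\nu)$. Hence $\bar u\le(1/2-\alpha)/(1-6\sqrt r)<1/2$. ∎
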